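\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\D{\mathscr D}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\nn{\nabla}\def\pp{\partial}
\def\<{\langle}\def\>{\rangle}\def\si{\sigma}\def\LL{\Lambda}\def\ff{\frac}
\def\dv{\operatorname{div}}
\allowdisplaybreaks

\title{\bf Propagation of Chaos for Singular Density Dependent SDEs in the Whole Moderate Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study SDEs whose drift and noise both depend on the value of the distribution density at the current position, as well as on the whole density. The drift is only locally integrable and the initial density is only H\"older continuous. We prove that these SDEs are well-posed, and that they are the limits of moderately interacting $N$-particle systems for every interaction range $N^{-\theta/d}$ with $0<\theta<1$. Convergence can fail for $\theta\ge1$. The mollified empirical measure converges uniformly in time and space at the rate of a kernel density estimator built from independent samples, up to a logarithm in the bias. No smallness or gradient structure is assumed. The estimate extends to several species, including the Shigesada--Kawasaki--Teramoto system.
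\end{abstract}

\section{Introduction}

McKean's nonlinear diffusions \cite{MC} describe one particle in a large interacting system. When the coefficients depend on the value of the density at the current position, the matching particle systems are the moderately interacting ones of Oelschl\"ager \cite{O85}. Each particle reacts to its neighbours within a distance $\vv\to0$, while the number $N\vv^d$ of these neighbours tends to infinity. For $\vv=N^{-\theta/d}$ this means $0<\theta<1$.

Wang \cite{W} proved well-posedness for density dependent SDEs with singular drift. He excluded point-wise density dependence in the noise, and remarked that it seems to require more regular data. We treat this case and derive the equation from its particle system.

Write $\ell_\xi$ for the density of a random variable $\xi$, and let $\D$ be the set of nonnegative $v\in C_0(\R^d)$ with $\int v\le1$, under the uniform norm. Fix $T>0$ and measurable maps $b,\si$ from $[0,T]\times\R^d\times[0,\infty)\times\D$ to $\R^d$ and $\R^d\otimes\R^m$ respectively. Consider
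\begin{equation}\label{E}
\d X_t=b_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\,\d t+\si_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\,\d W_t,\quad t\in[0,T],
\end{equation}
where $W$ is an $m$-dimensional Brownian motion and $X_0$ has law $\nu$. Given a probability density $K$, let $K_\vv=\vv^{-d}K(\cdot/\vv)$. The particle system is
\begin{equation}\label{P}
\begin{split}
&\d X^i_t=b_t(X^i_t,\ell^N_t(X^i_t),\ell^N_t)\,\d t+\si_t(X^i_t,\ell^N_t(X^i_t),\ell^N_t)\,\d W^i_t,\quad 1\le i\le N,\\
&\ell^N_t:=K_\vv*\mu^N_t,\qquad \mu^N_t:=\ff1N\sum_{i=1}^N\delta_{X^i_t},
\end{split}
\end{equation}
where the $W^i$ are independent Brownian motions and the $X^i_0$ are independent with law $\nu$.

\begin{defn}
A weak or strong solution of \eqref{E} is called \emph{regular} if $(t,x)\mapsto\ell_{X_t}(x)$ is bounded and uniformly H\"older continuous, with some exponent, on $[0,T]\times\R^d$.
\end{defn}

\paragraph{Remark 1.1.} The closest earlier results are the following.

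(1) For point-wisely density dependent noise, Barbu and R\"ockner \cite{BR} constructed weak solutions under the parabolicity condition that we also use. Barbu, Li and R\"ockner \cite{BLR} proved uniqueness, in a class of distributional solutions, when the density enters the diffusion matrix through a scalar factor.

(2) For additive noise, moderate interaction is well developed: see \cite{O85,MR} for limit theorems and \cite{FLO,ORT,HJ} for polynomial ranges $\vv$ and rates. Oelschl\"ager \cite{O90} obtained nonlinear diffusion from a gradient interaction in the drift.

(3) For density dependent noise, Jourdain and M\'el\'eard \cite{JM} proved propagation of chaos for smooth coefficients and a smooth initial density, with $\vv$ decreasing only logarithmically in $N$. Logarithmic ranges are also used for cross-diffusion systems in \cite{CDHJ} and for a volatility model in \cite{MU}. In \cite{DJ} the limits $N\to\infty$ and $\vv\to0$ are taken one after the other. Lattice models are treated by duality in \cite{BMM}. We know of no earlier result for density dependent noise that covers all $\theta<1$, reaches the rate of independent samples, or allows singular drifts.

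\medskip
Section 2 contains the results and the idea of the proof, and Section 3 the basic estimates. The two main theorems are proved in Sections 4 and 5. Section 6 treats several species.

\section{Main results and idea of proof}

Let $B(x,R)$ be the ball with centre $x$ and radius $R$. As in \cite{XXZZ,W}, $\tilde L^p$ is the space of functions with
$$\|f\|_{\tilde L^p}:=\sup_{x\in\R^d}\|f\|_{L^p([0,T]\times B(x,1))}<\infty.$$
We write $C_b^\beta$ for the bounded H\"older functions, $\<\mu,g\>=\int g\,\d\mu$, $a:a'=\operatorname{tr}(aa')$ and $p'=p/(p-1)$. Put
$$a:=\ff12\si\si^*,\qquad A_t(x,r,v):=r\,a_t(x,r,v).$$

\begin{enumerate}
\item[{\bf(A)}] There are $\lambda\in(0,1]$, $C_0,\kappa>0$, $p\in(d+2,\infty)$ and $1\le f\in\tilde L^p$ such that the following hold for all values of the variables.
\item[$(A_1)$] $\lambda I\le\pp_rA_t(x,r,v)\le\lambda^{-1}I$.
\item[$(A_2)$] $\si_t(\cdot,\cdot,v)$ and $\pp_r\si_t(\cdot,\cdot,v)$ have norm at most $C_0$ in $C_b^1(\R^d\times[0,\infty))$, and
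$$\|\si_t(\cdot,\cdot,v)-\si_t(\cdot,\cdot,\tilde v)\|_{C_b^1}\le C_0\|v-\tilde v\|_\infty.$$
\item[$(A_3)$] $|b_t(x,r,v)|\le f_t(x)$, and
$$|b_t(x,r,v)-b_t(x,\tilde r,\tilde v)|\le f_t(x)\big(|r-\tilde r|+\|v-\tilde v\|_\infty\big).$$
\item[$(A_4)$] $\int|x|^\kappa\nu(\d x)<\infty$, and $\nu$ has a density $\ell_\nu\in C_b^\beta$, where $\beta:=1-\ff{d+2}p$.
\end{enumerate}

Condition $(A_1)$ says that the Fokker--Planck equation of \eqref{E} is uniformly parabolic. It implies $\lambda I\le a\le\lambda^{-1}I$. Since $p$ may be decreased, any H\"older exponent of $\ell_\nu$ is allowed.

\subsection{Well-posedness}

\begin{thm}\label{T1}
Assume {\bf(A)}. Then \eqref{E} has a regular strong solution. It is unique, pathwise and in law, among regular solutions, and $\sup_{t\le T}\|\ell_{X_t}\|_{C_b^\beta}<\infty$.
\end{thm}

\subsection{Propagation of chaos}

\begin{enumerate}
\item[{\bf(K)}] $K$ is a probability density in the Schwartz class whose Fourier transform satisfies $\hat K\ge0$.
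\end{enumerate}
Examples are Gaussian kernels, and $K=J*J$ for an even probability density $J\in C_c^\infty$. Note that $K$ is even and $\hat K\le1$. For $N\ge3$ and $0<\vv\le\e^{-1}$ put
$$\delta=\delta(N,\vv):=\sqrt{\ff{\log N}{N\vv^d}}+\vv^\beta\log\ff1\vv.$$
The system \eqref{P} has weak solutions (see Section 3), and our main result applies to any of them.

\begin{thm}\label{T2}
Assume {\bf(A)} and {\bf(K)}, and let $X$ be the solution in Theorem \ref{T1}.
\begin{enumerate}
\item[$(1)$] For every $\gamma>0$ there is $C\ge1$ such that, whenever $\delta\log\ff1\vv\le C^{-1}$,
$$\P\Big(\sup_{t\le T}\|\ell^N_t-\ell_{X_t}\|_\infty>C\delta\Big)\le CN^{-\gamma}.$$
\item[$(2)$] Let $\vv=\vv_N\to0$ with $N\vv^d/(\log N)^3\to\infty$. Let $\bar X^i$ be the regular strong solution of \eqref{E} with data $(X_0^i,W^i)$. Then
$$\lim_{R\to\infty}\limsup_{N\to\infty}\max_{i\le N}\P\Big(\sup_{t\le T}|X^i_t-\bar X^i_t|>R\delta\Big)=0.$$
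In particular, for each $k$ the paths $(X^1,\dots,X^k)$ converge in law to $k$ independent copies of $X$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.}
(1) The theorem covers $\vv=N^{-\theta/d}$ for all $\theta\in(0,1)$, and this range is sharp. Suppose that $N\vv^d$ is bounded. Then $\ell^N_t(X^i_t)\ge K(0)/(N\vv^d)\ge r_0$ for some $r_0>0$. Take $m=d$, $b=0$, $\ell_\nu\le r_0/2$ and $\si=g(r)I$, where $g$ is smooth and nondecreasing, $g=1$ on $[0,r_0/2]$ and $g=2$ on $[r_0,\infty)$. Then {\bf(A)} holds for a suitable $\nu$, but $X=X_0+W$ and $X^i=X_0^i+2W^i$.

(2) For such $\vv$, the first term of $\delta$ is the order of the uniform error of a kernel estimator based on independent samples \cite{GG}. So it cannot be improved even at $t=0$. The choice $\vv=N^{-1/(d+2\beta)}$ gives, up to logarithms, the classical rate $N^{-\beta/(d+2\beta)}$ for $\beta$-H\"older densities.

(3) We leave open the case where $N\vv^d\to\infty$ no faster than $(\log N)^3$. The drift class is that of \cite{W} with equal exponents in time and space, and uniqueness is asserted for regular solutions only.

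\subsection{Idea of proof}

The usual coupling treats $\ell^N$ as a Lipschitz function of the positions. Gronwall's lemma then produces a factor exponential in a power of $1/\vv$, which forces a logarithmic range. We keep the leading part of the interaction inside the linear operator instead. Let $u_t=\ell_{X_t}$. To first order, $h=\mu^N-u$ solves
$$\pp_th=\pp_i\pp_j\big\{a^{ij}h+u\,\pp_ra^{ij}\,K_\vv*h\big\}+\text{noise}.$$
With frozen coefficients, this operator has symbol
$$-\big\<\big\{(1-\hat K(\vv\xi))\,a+\hat K(\vv\xi)\,\pp_rA\big\}\xi,\xi\big\>.$$
By $(A_1)$ and {\bf(K)} it is parabolic uniformly in $\vv$. If $\hat K$ takes negative values, the symbol can change sign. This instability is known in physics \cite{LO}.

We use the fundamental solution of the frozen operator as a test function. This combines Levi's parametrix method with the mild formulation used for additive noise in \cite{FLO,ORT}. We measure $h$ in a negative Besov norm at scale $\vv$, which controls both $K_\vv*h$ and the product $(K_\vv*h)h$. The nonlinear terms are then quadratic in this norm, with a loss of only $\log\ff1\vv$, so a stopping time argument closes. The singular drift is handled by a Zvonkin type argument on space-time cells of size $\vv$.

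\section{Krylov and heat kernel estimates}

From now on, $c$ denotes constants that depend only on $d,m,T,K$ and the data in {\bf(A)}, unless stated otherwise. We call an It\^o process $\d Y_t=\mathsf b_t\d t+\mathsf s_t\d W_t$ \emph{admissible} if
$$\lambda I\le\tfrac12\mathsf s_t\mathsf s_t^*\le\lambda^{-1}I,\qquad|\mathsf b_t|\le f_t(Y_t).$$
Solutions of \eqref{E} and the particles in \eqref{P} are admissible.

\begin{lem}\label{LK}
For each $l\ge1$ there is $c_l$ such that, for admissible $Y$, $g\in\tilde L^p$ and $0\le s<t\le T$,
$$\E\Big(\int_s^t|g_r(Y_r)|\d r\Big)^l\le c_l(t-s)^{\ff l2}\|g\|_{\tilde L^p}^l,\qquad\E|Y_t-Y_s|^l\le c_l(t-s)^{\ff l2}.$$
\end{lem}

\begin{proof}
We use Krylov's inequality \cite{K86} (see also \cite{K21}). Let $\tau_0\le\tau_1\le T$ be stopping times with $\tau_1-\tau_0\le\Delta$, and let $\E_0$ be the expectation given $\mathscr F_{\tau_0}$. If $B:=\E_0\int_{\tau_0}^{\tau_1}|\mathsf b_r|\d r<\infty$, then
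\begin{equation}\label{KR}
\E_0\int_{\tau_0}^{\tau_1}|g_r(Y_r)|\d r\le c(\Delta+B^2)^{\ff d{2d+2}}\|g\|_{L^{d+1}}.
\end{equation}
Let $\Delta\le1$ and $\|g\|_{\tilde L^p}\le1$. Let $\tau_1$ be the minimum of $\tau_0+\Delta$, $T$ and the exit time from $B(Y_{\tau_0},1)$. By a further stopping we may assume $B<\infty$. Over this ball, $g1_{\{|g|>\Delta^{-1/2}\}}$ has $L^{d+1}$-norm at most $\Delta^{1/(2d+2)}$, because $p>d+2$. Hence
$$\E_0\int_{\tau_0}^{\tau_1}|g_r(Y_r)|\d r\le\Delta^{\ff12}+c(\Delta+B^2)^{\ff d{2d+2}}\Delta^{\ff1{2d+2}}.$$
Taking $g=f/\|f\|_{\tilde L^p}$ gives $B\le c\Delta^{1/2}$. So the right side is at most $c\Delta^{1/2}$, and for small $\Delta$ the conditional probability of leaving the ball within time $\Delta$ is at most $\ff12$. Restarting at the successive exit times, and then adding over short intervals, we get $\E(\int_s^t|g_r(Y_r)|\d r\,|\,\mathscr F_s)\le c(t-s)^{1/2}$. Khasminskii's lemma gives the first claim. The second follows from the first and the Burkholder--Davis--Gundy inequality.
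\end{proof}

By mollification, It\^o's formula therefore holds along admissible processes for functions with $\pp_t\varphi,\nn^2\varphi\in L^p_{loc}$. The lemma also yields weak solutions of \eqref{P} in the usual way. The noise coefficient of \eqref{P} is Lipschitz and nondegenerate, so the system with truncated drift is solvable. Lemma \ref{LK} gives tightness and uniform integrability of the drifts, and \eqref{KR} in $\R^{Nd}$ allows passage to the limit.

Since $(d+1)p'<d+2$, the quantity
\begin{equation}\label{TH}
\vartheta(\LL):=\LL^{-\ff\beta2}+\sum_{j\in\mathbb Z^d}\big\|\e^{-\LL s}(\sqrt s+|y|)^{-d-1}\big\|_{L^{p'}((0,T+1)\times B(j,2d))}
\end{equation}
is finite and tends to $0$ as $\LL\to\infty$. For $\rho>0$, let $G_\rho$ be the kernel of $\e^{\rho^2\Delta}$, and put
$$\Gamma_\rho(y):=\rho\,(\rho+|y|)^{-d-1},\qquad\omega(\rho):=\Big(1\vee\ff\vv\rho\Big)^{d+1}.$$
Then $\int\Gamma_\rho\le c$ and $\int|y|^\beta\Gamma_\rho(y)\d y\le c\rho^\beta$.

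\begin{lem}\label{LH}
Let $a_0(s),c_0(s)$ be measurable symmetric matrices such that $a_0$ and $a_0+c_0$ lie between $\lambda I$ and $\lambda^{-1}I$. For $\rho>0$ and $s\le t$, define $\phi_s$ by
$$\hat\phi_s(\xi)=\exp\Big(-\rho^2|\xi|^2-\int_s^t\big\<\{a_0(r)+\hat K(\vv\xi)c_0(r)\}\xi,\xi\big\>\d r\Big).$$
Then $\phi_t=G_\rho$ and
\begin{equation}\label{FR}
\pp_s\phi_s+a_0(s):\nn^2\phi_s+c_0(s):\nn^2(K_\vv*\phi_s)=0.
\end{equation}
Moreover, with $\rho_s:=\sqrt{\rho^2+t-s}$ and constants $c_j$ independent of $\vv$ and $\rho$,
\begin{equation}\label{HK}
|\nn^j\phi_s|\le c_j\,\rho_s^{-j}\,\Gamma_{\rho_s},\quad j\ge0.
\end{equation}
\end{lem}

\begin{proof}
Only \eqref{HK} needs proof. Write $\hat\phi_s(\xi/\rho_s)=\e^{-\Psi(\xi)}$. Since $0\le\hat K\le1$, the matrix $a_0+\hat Kc_0$ is a convex combination of $a_0$ and $a_0+c_0$. So $\Psi(\xi)\ge\lambda|\xi|^2$. The bounds $|\nn^l\hat K(\xi)|\le c_l|\xi|^{-l}$ are invariant under dilations, so $|\nn^l\Psi(\xi)|\le c_l|\xi|^{2-l}$. Thus, for $l\le d+1$,
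$$\big|\nn^l(\xi^{\otimes j}\e^{-\Psi})\big|\le c_j(1+|\xi|^{1-d})\e^{-\lambda|\xi|^2/2}.$$
The right side is integrable. Hence the inverse Fourier transform of $\xi^{\otimes j}\e^{-\Psi}$ is bounded by $c_j(1+|y|)^{-d-1}$, and rescaling gives \eqref{HK}.
\end{proof}

For a finite signed measure $h$, define
$$\|h\|_\vv:=\sup_{0<\rho\le\vv}\ \omega(\rho)^{-1}\|G_\rho*h\|_\infty.$$

\begin{lem}\label{LP}
\begin{enumerate}
\item[$(1)$] If $0<\rho\le\vv$ and $g$ is smooth with bounded and integrable derivatives, then
$$|\<h,g\>|\le c\,\omega(\rho)\|h\|_\vv\sum_{j=0}^{2d+2}\rho^j\|\nn^jg\|_{L^1}.$$
In particular, $\vv^j\|\nn^jK_\vv*h\|_\infty\le c_j\|h\|_\vv$ for $j\ge0$.
\item[$(2)$] Let $\mu$ be a probability measure and $v\in\D$, with $\|\mu-v\,\d x\|_\vv\le1$. Then, for all $x$ and $\rho>0$, with $c$ depending on $\|v\|_\infty$,
$$\mu(B(x,\vv))\le c\vv^d,\qquad\<\mu,\Gamma_\rho(\cdot-x)\>\le c\Big(1\vee\ff\vv\rho\Big)^d.$$
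\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=d+1$. Taylor's formula for $s\mapsto\e^{s\Delta}g$ at $s=\rho^2$ reads
$$g=\sum_{j<k}\ff{(-\rho^2\Delta)^j}{j!}\e^{\rho^2\Delta}g+\ff1{(k-1)!}\int_0^{\rho^2}s^{k-1}(-\Delta)^k\e^{s\Delta}g\,\d s.$$
It remains to use $|\<h,\e^{s\Delta}\psi\>|\le(\vv^2/s)^{k/2}\|h\|_\vv\|\psi\|_{L^1}$ for $s\le\vv^2$.

(2) The first bound follows from $G_\vv*\mu\le\|v\|_\infty+1$. It gives the second for $\rho\ge\vv$, since the values of $\Gamma_\rho$ on a ball of radius $\vv$ are then comparable. For $\rho<\vv$, use $\Gamma_\rho\le(\vv/\rho)^d\Gamma_\vv$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For a regular solution with density $u_t$, write $\bar b_t(x):=b_t(x,u_t(x),u_t)$. Define $\bar\si$, $\bar a$ and $\bar a'$ in the same way from $\si$, $a$ and $\pp_ra$.

\medskip\noindent{\bf(a) A regular weak solution exists.}
Fix $n\ge1$. Let $w$ be continuous on $[0,T]\times\R^d$, with $w_t\in\D$ vanishing outside $B(0,n)$. Put
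$$\hat a:=(\pp_rA)_t(x,w_t(x),w_t),\qquad\hat b:=(\dv_xa-b)_t(x,w_t(x),w_t).$$
Then $\lambda I\le\hat a\le\lambda^{-1}I$ and $|\hat b|\le cf$. Let $\tilde w$ be the energy solution of
\begin{equation}\label{DV}
\pp_t\tilde w=\dv(\hat a\nn\tilde w+\hat b\tilde w)\quad\text{in }(0,T]\times B(0,n),
\end{equation}
with zero lateral data and initial value $\ell_\nu(x)\{1\wedge(n-|x|)\}$, extended by zero. Since $p>d+2$, the De Giorgi--Nash--Moser theory (\cite[Chapter III]{LSU}, \cite{AS}) applies. Its estimates are local, so the following hold uniformly in $w$ and $n$:
\begin{itemize}
\item $\tilde w\ge0$ and $\int\tilde w_t\le1$;
\item $\tilde w$ is bounded in a H\"older space on $[0,T]\times\R^d$, and $\nn\tilde w$ is bounded in $\tilde L^2$;
\item $\sup_Q\tilde w\le c|Q|^{-1}\int_{2Q}\tilde w$ for backward parabolic cylinders $Q$ of radius at most $1$ whose double $2Q$ lies in the domain.
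\end{itemize}
The map $w\mapsto\tilde w$ is thus compact. It is continuous by $(A_2)$, $(A_3)$ and uniqueness for \eqref{DV}. Schauder's theorem gives a fixed point $u^n$. By the chain rule, $u^n$ solves in $B(0,n)$ the Fokker--Planck equation
\begin{equation}\label{FP}
\pp_tu=\pp_i\pp_j\{A^{ij}_t(x,u,u_t)\}-\dv\{u\,b_t(x,u,u_t)\}.
\end{equation}

For a cylinder $Q$ of radius $\varrho$ as above, H\"older's inequality gives $\int_Qfu^n\le c\varrho^{-(d+2)/p}\int_{2Q}u^n$. Cover $[t/2,t]\times B(0,n-2)$ by such cylinders, with $\varrho$ comparable to $\sqrt t$. The integral of $fu^n$ over this set is then at most $ct^{1-(d+2)/(2p)}$. Summing over dyadic $t$ gives $\int_0^T\!\int_{B(0,n-2)}fu^n\le c$. Testing \eqref{FP} with a cutoff function, we deduce
$$\int_{|x|>2R}u^n_t\le\nu(|x|>R)+c/R,\qquad R\ge1,\ n\ge2R+2.$$
By this bound and equicontinuity, a subsequence of $u^n$ converges uniformly on $[0,T]\times\R^d$. The limit $u$ is bounded and H\"older continuous, and each $u_t$ is a probability density. It solves \eqref{FP} with $\int_0^T\!\int fu<\infty$, and it is a local energy solution of \eqref{DV} for $w=u$. The superposition principle \cite[Theorem 2.5]{TR} provides a weak solution of \eqref{E} with densities $u_t$.

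\medskip\noindent{\bf(b) Every regular solution has densities bounded in $C_b^\beta$.}
Let $\lambda I\le a_0(s)\le\lambda^{-1}I$ be measurable, and let $p_{s,t}$ be the centred Gaussian density with covariance $2\int_s^ta_0$. Apply It\^o's formula to $(p_{s,t}*G_\rho)(X_s-x')$ and let $\rho\to0$. With $E_s:=u_s(\bar a_s-a_0(s))$ we obtain
\begin{equation}\label{DU}
u_t(x')=p_{0,t}*\ell_\nu(x')+\int_0^t\!\d s\int\big\{E_s(y):\nn^2p_{s,t}(y-x')+(u_s\bar b_s)(y)\cdot\nn p_{s,t}(y-x')\big\}\d y.
\end{equation}
The time integral converges because $E_s$ is H\"older continuous and $\int\nn^2p_{s,t}=0$.

Suppose that $u_t$ is bounded in $C_b^\alpha$ for some $\alpha<\beta$, and let $\alpha'=(2\alpha)\wedge\beta$. Fix $x,x'$ with $\varrho:=|x-x'|\le1$, and choose $a_0(s)=\pp_rA_s(x,u_s(x),u_s)$. By $(A_2)$,
$$|E_s(y)-E_s(y')|\le c|y-y'|^\alpha(|y-x|+|y'-x|)^{\alpha'-\alpha}.$$
Take the difference of \eqref{DU} at $x$ and at $x'$. The inner integral containing $E_s$ is bounded by $c\varrho^{\alpha'-\alpha}(t-s)^{\alpha/2-1}$ if $t-s\le\varrho^2$, and by $c\varrho(t-s)^{(\alpha'-3)/2}$ otherwise. It therefore contributes at most $c\varrho^{\alpha'}$. The initial term contributes at most $c\varrho^\beta$. So does the drift term, by H\"older's inequality and the bound
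$$|\nn^jp_{s,t}(y)|\le c(\sqrt{t-s}+|y|)^{-d-j},$$
used with $j=1$ within parabolic distance $2\varrho$ of $(t,x)$ and with $j=2$ elsewhere. Thus $u_t$ is bounded in $C_b^{\alpha'}$. Finitely many iterations reach the exponent $\beta$.

\medskip\noindent{\bf(c) The density is unique.}
Let $u,\tilde u$ be the densities of two regular solutions, and let $w=u-\tilde u$. By (b) and $(A_2)$,
$$A_s(y,u_s(y),u_s)-A_s(y,\tilde u_s(y),\tilde u_s)=\check a_s(y)w_s(y)+D_s(y),$$
where $\check a_s:=\int_0^1\pp_rA_s(\cdot,\tilde u_s+zw_s,u_s)\d z$ is bounded in $C_b^\beta$, and $\|D_s\|_{C_b^\beta}\le c\|w_s\|_\infty$. Subtract the two formulas \eqref{DU} at a point $x$, both with $a_0(s)=\check a_s(x)$. By $(A_3)$ and \eqref{TH},
$$\sup_t\e^{-\LL t}\|w_t\|_\infty\le c\,\vartheta(\LL)\sup_t\e^{-\LL t}\|w_t\|_\infty.$$
Taking $\LL$ large shows that $w=0$.

From now on $u$ denotes this unique density. The next lemma gives pathwise uniqueness, and will also be used for Theorem \ref{T2}(2).

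\begin{lem}\label{LC}
There is a function $\chi$ with $\lim_{R\to\infty}\chi(R)=0$ and the following property. Let $X$ be a regular solution, and let $Y$ be admissible, with the same Brownian motion and $Y_0=X_0$. Suppose that, for some $\eta\in(0,1]$ and some stopping time $\tau$,
$$\|\mathsf s_t-\bar\si_t(Y_t)\|\le\eta,\qquad|\mathsf b_t-\bar b_t(Y_t)|\le\eta f_t(Y_t),\qquad t<\tau.$$
Then $\P(\sup_{t\le\tau\wedge T}|Y_t-X_t|>R\eta)\le\chi(R)$.
\end{lem}

\begin{proof}
We first bound $\nn u$. Let $\alpha$ be a parabolic H\"older exponent of $u$. For $w=u$, the matrix $\hat a$ in \eqref{DV} is uniformly continuous in $x$. So the interior $W^{1,p}$-estimate for divergence form equations \cite{K07} applies to $u$ minus a constant. On a cylinder $Q$ of radius $\varrho$ it gives
$$\|\nn u\|_{L^p(Q)}\le c\big(\varrho^{\alpha-1}|Q|^{1/p}+\|f\|_{L^p(2Q)}\big).$$
Covering as in (a), we get $\int_{t/2}^t\|\nn u_s\|_{L^p(B(0,n))}^2\d s\le c_n(t^\alpha+t^{1-2/p})$. Hence
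\begin{equation}\label{GR}
\int_0^T\|\nn u_s\|_{L^p(B(0,n))}^2\d s<\infty,\quad n\ge1.
\end{equation}

Next we use Zvonkin's transform. By \cite[Theorem 3.1]{XXZZ}, for large $\LL$ the equation
$$\pp_t\Phi+\bar a:\nn^2\Phi+\bar b\cdot\nn\Phi=\LL\Phi-\bar b,\qquad\Phi_T=0,$$
has a solution with $\|\nn\Phi\|_\infty\le\ff12$ and $\pp_t\Phi,\nn^2\Phi\in\tilde L^p$. Put
$$\Sigma:=(I+\nn\Phi)\bar\si,\qquad F:=f+|\nn^2\Phi|,\qquad Z_t:=Y_t-X_t+\Phi_t(Y_t)-\Phi_t(X_t).$$
Then $|Y_t-X_t|\le2|Z_t|$. Before $\tau$, the drift of $Z$ is bounded by $c|Z_t|+c\eta F_t(Y_t)$, and its noise coefficient by $\|\Sigma_t(Y_t)-\Sigma_t(X_t)\|+c\eta$.

Fix $p_1\in(d,p)$, and let $H_t:=1+(\mathcal M|\nn\Sigma_t|^{p_1})^{1/p_1}$, where $\mathcal M$ is the maximal operator over radii at most $1$. Morrey's inequality gives $\|\Sigma_t(y)-\Sigma_t(x)\|\le cH_t(x)|y-x|$. So $V:=\eta^2+|Z|^2$ makes $\e^{-S}V$ a local supermartingale up to $\tau$, where
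$$S_t:=c\int_0^t\{H_s(X_s)^2+F_s(Y_s)\}\d s.$$
Therefore
$$\P\Big(\sup_{t\le\tau\wedge T}V_t>R^2\eta^2\Big)\le R^{-1}+\P(S_T>\log R).$$
By \eqref{GR} and the maximal inequality, $H\in L^2([0,T]\times B(0,n))$ for all $n$. Since $u$ is bounded, this and Lemma \ref{LK} show that $S_T$ is bounded in probability, uniformly in $X$ and $Y$.
\end{proof}

\noindent{\bf(d) Conclusion.}
By (c), Lemma \ref{LC} applies with every $\eta>0$ to two regular solutions with the same data. So they coincide. Regularity is a property of the law alone, so the Yamada--Watanabe argument \cite{KU} gives strong existence and uniqueness in law.\qed

\section{Proof of Theorem \ref{T2}}

Let $h_t:=\mu^N_t-u_t\,\d x$ and $L:=\log\ff1\vv$. Write $b^N_t(x):=b_t(x,\ell^N_t(x),\ell^N_t)$, and define $\si^N$ and $a^N$ likewise. For constants $M\ge2$ and $R_0,\LL\ge1$, put
$$q:=M\log N,\qquad\eta_t:=R_0\,\delta\,\e^{\LL t},\qquad\tau:=\inf\{t\in[0,T]:\|h_t\|_\vv\ge\eta_t\},$$
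with $\inf\emptyset=\infty$. The constant $M$ will depend only on $\gamma$ and the data. In this section $c$ may depend on $M$, but not on $R_0,\LL,N$ or $\vv$. We assume that $\LL\vv^2\le1$ and that $\eta_TL$ is as small as needed. Once $R_0$ and $\LL$ are fixed, both follow from $\delta L\le C^{-1}$ with $C$ large. Since $\delta\le1$, we have
\begin{equation}\label{SZ}
\vv^{-d}\le N,\qquad N^{-1/2}\vee\vv^\beta\le\delta\le\eta_t.
\end{equation}

We always have $\omega(\rho)^{-1}\|G_\rho*h_t\|_\infty\le c\rho\,\vv^{-d-1}$ for $\rho\le\vv$. It follows that $t\mapsto\|h_t\|_\vv$ is continuous. For $s<\tau$, Lemma \ref{LP}(2) applies to $\mu^N_s$. Also $\ell^N_s-u_s=K_\vv*h_s+(K_\vv*u_s-u_s)$, and the last term is at most $c\vv^\beta$. So Lemma \ref{LP}(1) gives
\begin{equation}\label{CL}
\|\ell^N_s-u_s\|_\infty+\|\si^N_s-\bar\si_s\|_\infty\le c\eta_s,\qquad|b^N_s-\bar b_s|\le c\eta_sf_s,\qquad s<\tau.
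\end{equation}

Fix $t\in[0,T]$, and write $\|Z\|_*:=\|Z1_{\{\tau\ge t\}}\|_{L^q(\P)}$. For a deterministic test function $\varphi$, It\^o's formula gives
\begin{equation}\label{IT}
\begin{split}
\<h_t,\varphi_t\>=\<h_0,\varphi_0\>+\mathcal N_t^\varphi&+\int_0^t\<\mu^N_s,\pp_s\varphi+a^N_s:\nn^2\varphi+b^N_s\cdot\nn\varphi\>\d s\\
&-\int_0^t\<u_s,\pp_s\varphi+\bar a_s:\nn^2\varphi+\bar b_s\cdot\nn\varphi\>\d s.
\end{split}
\end{equation}
Here $\mathcal N^\varphi$ is a continuous martingale with quadratic variation at most $\ff cN\int_0^\cdot\<\mu^N_s,|\nn\varphi_s|^2\>\d s$. Suppose that, for a constant $\Theta$,
\begin{equation}\label{N1}
\|\varphi_0\|_\infty\le\Theta\vv^{-d},\qquad\|\varphi_0\|_{L^2}^2+\int_0^{t\wedge\tau}\<\mu^N_s,|\nn\varphi_s|^2\>\d s\le\Theta^2\vv^{-d}\quad\text{a.s.}
\end{equation}
Then Bernstein's inequality for the independent $X^i_0$ and the exponential martingale inequality yield
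\begin{equation}\label{N2}
\|\<h_0,\varphi_0\>\|_*+\|\mathcal N_t^\varphi\|_*\le c\,\Theta\Big(\sqrt{\ff q{N\vv^d}}+\ff q{N\vv^d}\Big)\le c\,\Theta\delta.
\end{equation}

The norm $\|\cdot\|_\vv$ controls $h$ only against smooth functions. The next lemma shows that, after integration in time, $h$ is equally small against a fixed rough function. A \emph{cell} is a set
$$Q=(s_0-\vv^2,s_0]\times(x_0+[0,\vv)^d),\qquad s_0\in(0,t].$$
For $g\in L^p$ vanishing outside $Q\cap\{s>0\}$, put $|g|_Q:=|Q|^{1/p'}\|g\|_{L^p}$. Note that $\|g\|_{L^1}\le|g|_Q$.

\begin{lem}\label{LR}
For every cell $Q$ and every such deterministic $g$,
$$\Big\|\int_0^t\<h_s,g_s\>\d s\Big\|_*\le c\,\eta_{s_0}|g|_Q,\qquad\Big\|\int_0^t\<\mu^N_s,|g_s|\>\d s\Big\|_*\le c\,|g|_Q.$$
\end{lem}

\begin{proof}
Let $\Xi$ be the best constant in the second inequality, over all $Q$ and $g$, for the given $N,\vv,t$. It is finite by Lemma \ref{LK}.

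Let $|g|_Q=1$. Put $a_0(s)=\bar a_s(x_0)$ for $s\ge0$ and $a_0(s)=I$ for $s<0$. Let $\Phi$ be the solution, given by the Gaussian kernel, of
$$\pp_s\Phi+a_0(s):\nn^2\Phi=-g,\qquad\Phi_s=0\ \text{ for }s\ge s_0.$$
Let $\zeta$ be a smooth cutoff at parabolic scale $\vv$ which equals $1$ on $[s_0-2\vv^2,\infty)\times B(x_0,2d\vv)$ and vanishes outside $(s_0-3\vv^2,\infty)\times B(x_0,3d\vv)$. Then $\varphi:=\zeta\Phi$ vanishes outside $Q':=(s_0-3\vv^2,s_0]\times B(x_0,3d\vv)$, and
$$\pp_s\varphi+a_0:\nn^2\varphi=-g+H.$$
The function $H$ is supported in $Q'$, at parabolic distance at least $\vv$ from $Q$. By scaling,
$$|\varphi|+\vv|\nn\varphi|\le c\vv^{-d},\qquad|Q|^{1/p'}\|\nn^2\varphi\|_{L^p}\le c,\qquad\vv^j|\nn^jH|\le c_j\vv^{-d-2}.$$
The first bound is H\"older's inequality with $p>d+2$. The second is the $L^p$-estimate for coefficients depending only on time \cite{K07}. The third follows from the off-diagonal bounds for the Gaussian kernel.

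Since $\varphi_t=0$, formula \eqref{IT} becomes
\begin{align*}
\int_0^t\<h_s,g_s\>\d s={}&\<h_0,\varphi_0\>+\mathcal N_t^\varphi+\int_0^t\<h_s,H_s\>\d s\\
&+\int_0^t\<\mu^N_s,(a^N_s-a_0):\nn^2\varphi+b^N_s\cdot\nn\varphi\>\d s\\
&-\int_0^t\<u_s,(\bar a_s-a_0):\nn^2\varphi+\bar b_s\cdot\nn\varphi\>\d s.
\end{align*}
By Lemma \ref{LP}(2), \eqref{N1} holds with $\Theta=c$. So the first two terms have norm at most $c\delta$. On $\{\tau\ge t\}$, the third is at most $c\eta_{s_0}$ by Lemma \ref{LP}(1). On this event, \eqref{CL} and the H\"older continuity of $\bar a_s$ show that the functions in the last two brackets are dominated by the deterministic function
$$g':=c\big(\eta_{s_0}|\nn^2\varphi|+\vv^{-d-1}f1_{Q'}\big)1_{\{s>0\}}.$$
It is supported in a bounded number of cells. Since $\ff{d+2}{p'}-d-1=\beta$, we have
$$|Q|^{1/p'}\|g'\|_{L^p}\le c(\eta_{s_0}+\vv^\beta)\le c\eta_{s_0}.$$
Altogether,
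$$\Big\|\int_0^t\<h_s,g_s\>\d s\Big\|_*\le c\,\eta_{s_0}(1+\Xi).$$
Apply this to $|g|$ and use that $u$ is bounded. We get $\Xi\le c+c\eta_T(1+\Xi)$. Since $\eta_T$ is small, $\Xi\le c$, and both claims follow.
\end{proof}

\begin{lem}\label{LM}
For all $x\in\R^d$ and $0<\rho\le\vv$,
$$\omega(\rho)^{-1}\big\|G_\rho*h_t(x)\big\|_*\le c\,\eta_t\big\{R_0^{-1}+\eta_TL+\vartheta(\LL)\big\}.$$
\end{lem}

\begin{proof}
Take $a_0(s)=\bar a_s(x)$ and $c_0(s)=u_s(x)\bar a'_s(x)$. Then $a_0(s)+c_0(s)=\pp_rA_s(x,u_s(x),u_s)$, so Lemma \ref{LH} applies. We use $\varphi_s:=\phi_s(\cdot-x)$ in \eqref{IT}. The left side is $G_\rho*h_t(x)$, and we estimate the right side in three steps.

\medskip\noindent(a) \emph{Noise.}
By \eqref{HK} and Lemma \ref{LP}(2),
$$\|\varphi_0\|_\infty+\|\varphi_0\|_{L^2}^2\le c\rho^{-d},\qquad\<\mu^N_s,|\nn\varphi_s|^2\>\le c(\vv/\rho)^d\rho_s^{-d-2}\quad(s<\tau).$$
Since $\int_0^t\rho_s^{-d-2}\d s\le c\rho^{-d}$, \eqref{N1} holds with $\Theta=c(\vv/\rho)^d$. By \eqref{N2}, the first two terms of \eqref{IT} have norm at most $c\,\omega(\rho)\delta$.

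\medskip\noindent(b) \emph{Second order terms.}
Fix $s<t\wedge\tau$ and drop the index $s$, except in $\rho_s$ and $\eta_s$. Let $h^\vv:=K_\vv*h$ and $D(y):=a(y,u(y),\ell^N)-\bar a(y)$. Taylor's formula in $r$, $(A_2)$ and \eqref{CL} give
$$a^N-\bar a=\bar a'h^\vv+D+E,\qquad\|D\|_{C_b^\beta}\le c\eta_s,\qquad\|E\|_\infty\le c(\eta_s^2+\vv^\beta).$$
By \eqref{FR} and the symmetry of $K$,
$$\<h,\pp_s\varphi\>=-\<h,a_0:\nn^2\varphi\>-\int h^\vv c_0:\nn^2\varphi\,\d y.$$
Using also $\int\nn^2\varphi\,\d y=0$, we obtain
$$\<\mu^N,\pp_s\varphi+a^N:\nn^2\varphi\>-\<u,\pp_s\varphi+\bar a:\nn^2\varphi\>=J_1+J_2+J_3,$$
where
\begin{align*}
J_1&:=\int\big\{h^\vv(u\bar a'-c_0)+uD-(uD)(x)\big\}:\nn^2\varphi\,\d y,\\
J_2&:=\<\mu^N,E:\nn^2\varphi\>,\\
J_3&:=\<h,F:\nn^2\varphi\>,\qquad F:=\bar a-a_0+\bar a'h^\vv+D.
\end{align*}
The bracket in $J_1$ is at most $c\eta_s|y-x|^\beta$. So \eqref{HK} and Lemma \ref{LP}(2) yield
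$$|J_1|\le c\eta_s\rho_s^{\beta-2},\qquad|J_2|\le c\,\omega(\rho_s)\rho_s^{-2}(\eta_s^2+\vv^\beta).$$
For $J_3$, let $\tilde F$ be obtained from $F$ by replacing $\bar a,\bar a'$ and $D$ with their convolutions with $G_\vv$. By Lemma \ref{LP}(1), $\vv^j|\nn^jh^\vv|\le c_j\eta_s$. Hence
$$|F-\tilde F|\le c\vv^\beta,\qquad\vv^j|\nn^j\tilde F(y)|\le c_j(|y-x|^\beta+\eta_s),\quad j\ge0.$$
Apply Lemma \ref{LP}(1), at the scale $\rho_s\wedge\vv$, to $\tilde F:\nn^2\varphi$. Apply Lemma \ref{LP}(2) to the remainder $(F-\tilde F):\nn^2\varphi$. This gives
$$|J_3|\le c\,\omega(\rho_s)\rho_s^{-2}\big\{\eta_s(\rho_s^\beta+\eta_s)+\vv^\beta\big\}.$$
Finally,
$$\int_0^t\omega(\rho_s)\rho_s^{-2}\d s\le c\,\omega(\rho)L,\qquad\int_0^t\omega(\rho_s)\rho_s^{\beta-2}\eta_s\,\d s\le c\,\omega(\rho)\LL^{-\ff\beta2}\eta_t.$$
On $\{\tau\ge t\}$, the second order terms of \eqref{IT} therefore add up to at most
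$$c\,\omega(\rho)\big\{\vv^\beta L+\eta_t^2L+\vartheta(\LL)\eta_t\big\}.$$

\medskip\noindent(c) \emph{Drift terms.}
These are
$$J_4:=\int_0^t\<h_s,\bar b_s\cdot\nn\varphi_s\>\d s+\int_0^t\<\mu^N_s,(b^N_s-\bar b_s)\cdot\nn\varphi_s\>\d s.$$
By \eqref{HK},
$$|\nn\varphi_s(y)|\le c(\rho_s+|y-x|)^{-d-1}\le c\,\omega(\rho)(\vv+\sqrt{t-s}+|y-x|)^{-d-1}.$$
Put $w(s,y):=\e^{-\LL(t-s)}(\vv+\sqrt{t-s}+|y-x|)^{-d-1}$. Since $\LL\vv^2\le1$, the values of $w$ on a cell are comparable. Tile $(0,t]\times\R^d$ by cells with $s_0\in\{t,t-\vv^2,\dots\}$, and extend $f$ by zero to $s<0$. On each cell, apply Lemma \ref{LR} to the deterministic functions $\bar b\cdot\nn\varphi$ and $f|\nn\varphi|$, and use \eqref{CL}. By Minkowski's inequality,
$$\|J_4\|_*\le c\,\omega(\rho)\eta_t\sum_Q\|w\|_{L^{p'}(Q)}\|f\|_{L^p(Q)}\le c\,\omega(\rho)\eta_t\vartheta(\LL).$$
In the last step we grouped the cells according to unit cubes in space, and used H\"older's inequality and \eqref{TH}.

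Since $\vv^\beta L\le\delta\le\eta_t/R_0$, steps (a)--(c) prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Put $\mathcal H(t,x,\rho):=\omega(\rho)^{-1}G_\rho*h_t(x)$. We first reduce its supremum to a finite net.

Let $\Omega_N$ be the event that all particles stay in $B(0,N^{M_1})$ and satisfy $|X^i_t-X^i_s|\le N|t-s|^{1/4}$ for all $s,t$. By $(A_4)$, Lemma \ref{LK} and Kolmogorov's criterion, $\P(\Omega_N^c)\le cN^{-\gamma}$ if $M_1$ is large. For the same reasons $\sup_t\E|X_t|^\kappa<\infty$. Since $u_t$ is uniformly H\"older continuous, we may enlarge $M_1$ so that $u_t(y)\le c/N$ for $|y|\ge N^{M_1}$.

On $\Omega_N$, \eqref{SZ} then gives $|\mathcal H|\le c/N$ whenever $\rho\le N^{-3}$ or $|x|\ge2N^{M_1}$. On the remaining range, $\mathcal H$ is H\"older continuous in $(t,x,\rho)$, with a fixed exponent and a constant polynomial in $N$. Hence there are a constant $M_2$, depending only on $\gamma$ and the data, and a deterministic set $\mathcal G$ of at most $N^{M_2}$ triples, such that on $\Omega_N$
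\begin{equation}\label{NT}
\|h_s\|_\vv\le\max\big\{|\mathcal H(t,x,\rho)|:(t,x,\rho)\in\mathcal G,\ t\le s\big\}+\ff cN,\qquad s\in[0,T].
\end{equation}

Now fix $M=M_2+\gamma+2$. Choose $R_0$ and $\LL$ large, and then $C$ large, so that the right side in Lemma \ref{LM} is at most $\eta_t/(2\e)$. By \eqref{SZ}, we can also arrange that $c/N\le\eta_0/2$ in \eqref{NT}. Markov's inequality gives, for each triple,
$$\P\big(\tau\ge t,\ |\mathcal H(t,x,\rho)|\ge\eta_t/2\big)\le\e^{-q}=N^{-M}.$$
On $\Omega_N\cap\{\tau\le T\}$ we have $\|h_\tau\|_\vv\ge\eta_\tau$. So by \eqref{NT}, one of these events occurs for a triple in $\mathcal G$. Therefore
\begin{equation}\label{TA}
\P(\tau\le T)\le cN^{-\gamma}+N^{M_2-M}\le cN^{-\gamma}.
\end{equation}
On $\{\tau=\infty\}$, \eqref{CL} gives $\sup_t\|\ell^N_t-u_t\|_\infty\le cR_0\e^{\LL T}\delta$. Enlarging $C$ proves (1).

(2) For large $N$ we have $L\le\log N$, so the hypothesis implies $\delta L\to0$. By \eqref{CL}, Lemma \ref{LC} applies to $\bar X^i$ and $Y=X^i$, with the above $\tau$ and $\eta=c\eta_T$. Together with \eqref{TA}, this proves the limit in (2). The last assertion follows because $\delta\to0$ and the $\bar X^i$ are independent copies of $X$.
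\end{proof}

\section{Several species}

Section 5 used no comparison principle for \eqref{FP}, so it extends to systems. Consider $S$ species with coefficients $b^k_t(x,r)$ and $\si^k_t(x,r)$, where $r\in[0,\infty)^S$:
\begin{equation}\label{ES}
\d X^k_t=b^k_t(X^k_t,u_t(X^k_t))\,\d t+\si^k_t(X^k_t,u_t(X^k_t))\,\d W^k_t,\qquad u_t:=(\ell_{X^1_t},\dots,\ell_{X^S_t}).
\end{equation}
The particle system has $N$ particles of each species, with independent initial values and noises. In it, $u_t$ is replaced by the vector $\ell^N_t$ of the $S$ mollified empirical measures.

\begin{enumerate}
\item[$(B_1)$] Each pair $(b^k,\si^k)$ satisfies $(A_2)$ and $(A_3)$, and $\lambda I\le a^k\le\lambda^{-1}I$. Moreover, $\si^k$ and $\nn_r\si^k$ are uniformly $\ff\beta2$-H\"older continuous in $t$.
\item[$(B_2)$] The initial laws satisfy $(A_4)$. The system \eqref{ES} has a solution on $[0,T]$ for which $u$ is bounded, and uniformly $\beta$-H\"older in $x$ and $\ff\beta2$-H\"older in $t$.
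\item[$(B_3)$] For all $t,x,\xi$ and $z\in[0,1]$, the eigenvalues of the $S\times S$ matrix
$$\mathsf M_{kl}(\xi,z):=\big\<\big\{1_{\{k=l\}}a^k_t+z\,u^k_t(x)\,\pp_{r_l}a^k_t\big\}(x,u_t(x))\,\xi,\xi\big\>$$
have real parts at least $\lambda|\xi|^2$.
\end{enumerate}

\begin{thm}\label{T3}
Under $(B_1)$--$(B_3)$ and {\bf(K)}, Theorem \ref{T2}$(1)$ holds for every species, with $C$ depending also on $S$ and the bounds in $(B_1)$ and $(B_2)$.
\end{thm}

\begin{proof}
Define $\tau$ using $\max_k\|h^k_t\|_\vv$. Then \eqref{CL}, \eqref{N2}, Lemma \ref{LR} and the net argument hold for each species with the same proofs. Only the test function in Lemma \ref{LM} changes. Freeze $\mathsf M$ at $(t,x)$. To estimate the $k$-th species, take the vector $\phi_s=(\phi^1_s,\dots,\phi^S_s)$ given by
$$\hat\phi_s(\xi)=\e^{-\rho^2|\xi|^2}\exp\big(-(t-s)\mathsf M(\xi,\hat K(\vv\xi))^*\big)\mathbf e_k,$$
where $\mathbf e_k$ is the $k$-th unit vector. By $(B_3)$ and $|\mathsf M|\le c|\xi|^2$, we have $|\e^{-s\mathsf M}|\le c\,\e^{-\lambda s|\xi|^2/2}$ for $s\ge0$. Together with the identity
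$$\nn\e^{-\Psi}=-\int_0^1\e^{-z\Psi}(\nn\Psi)\e^{-(1-z)\Psi}\d z,$$
this gives \eqref{HK} as in Lemma \ref{LH}.

Now add the identities \eqref{IT} over the species. The frozen linear terms cancel by the choice of $\phi$, and $J_1,\dots,J_4$ become finite sums of terms of the same form, with $D=0$. Since the coefficients are now frozen in time as well, $|y-x|^\beta$ is replaced by $|y-x|^\beta+(t-s)^{\beta/2}$ in step (b). As $(t-s)^{\beta/2}\le\rho_s^\beta$, all the bounds are unchanged.
\end{proof}

As an example, consider the two-species system of Shigesada, Kawasaki and Teramoto \cite{SKT} without reaction terms,
$$\pp_tu^k=\Delta\big\{(d_k+c_{k1}u^1+c_{k2}u^2)u^k\big\},\qquad d_k>0,\ c_{kl}\ge0,\quad k=1,2.$$
For $|\xi|=1$, the matrix $\mathsf M$ is bounded, with trace at least $d_1+d_2$ and determinant at least $d_1d_2$. So $(B_3)$ always holds. To meet $(B_1)$, truncate the coefficients for $|r|>\|u\|_\infty+1$. Both particle systems have Lipschitz coefficients, so they agree as long as $\|\ell^N_t-u_t\|_\infty<1$. Thus the particle system converges for every $\vv=N^{-\theta/d}$ with $0<\theta<1$, with no smallness condition, on any time interval on which a solution as in $(B_2)$ exists.

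\end{document}
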